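\documentclass{article}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Kor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Assumption}[Thm]{General Assumptions}

\newcommand{\Gm}{\mathbb{G}_{m}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}

\title{Motivic cohomology of cyclic coverings via invariant cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Syed proved that a cyclic covering of order $s$, defined by a $\Gm$-quasi-invariant function of weight prime to $s$, induces isomorphisms on the motivic cohomology groups $H^{2i,i}$ once $s$ is inverted. We give a short proof which works directly with cycles: every cycle on the covering degenerates to a sum of $\Gm$-stable subvarieties, and a stable subvariety is the preimage of its image. We deduce Syed's vanishing theorem for the integral Chow groups of bicyclic coverings under fewer hypotheses.
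\end{abstract}

\tableofcontents

\section{Introduction}

Is every algebraic vector bundle on a topologically contractible smooth affine complex variety trivial? This problem is known as the generalized Serre question (cf. \cite[Question 6]{AO}). The first obstructions to triviality are the Chern classes, so one wants to compute the Chow groups of such varieties. Many of the known examples are built by extracting a root of a function which is homogeneous for a $\Gm$-action (cf. \cite[Section 5]{Z}), and Syed \cite{Sy1} determined the effect of this operation on Chow groups after inverting the order of the root. The purpose of this paper is to give a simpler proof of his theorem. We keep his notation.

\begin{Def}\label{Coverings}
Let $X$ be an affine variety over an algebraically closed field $k$, let $f \neq 0$ be a regular function on $X$ and let $s,t \geq 1$ be integers.
\begin{itemize}
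\item The cyclic covering of order $s$ is the projection $\varphi_s: Y_s \rightarrow X$ from the closed subscheme $Y_s = \{u^s = f\} \subset X \times \A^1$. It maps $F = \{u=0\} \subset Y_s$ isomorphically onto $F_0 = \{f=0\} \subset X$.
\item The bicyclic covering of orders $s,t$ is the projection $\pi: Y_{s,t} \rightarrow X$ from the closed subscheme $Y_{s,t} = \{f + u^s + v^t = 0\} \subset X \times \A^2$.
\item Given a $\Gm$-action on $X$, we call $f$ a quasi-invariant of weight $d \in \Z$ if $f(\lambda \cdot x) = \lambda^d f(x)$ identically.
\end{itemize}
\end{Def}

The following hypotheses are in force throughout \cite{Sy1}. Here they are imposed only where we say so.

\begin{Assumption}\label{Assumptions}
The field $k$ has characteristic $0$, the scheme $Y_s$ is integral, and $X$, $F_0$ and hence $Y_s$ are smooth over $k$.
\end{Assumption}

Part (ii) of our first statement (cf. Theorem \ref{Transfer} and Corollary \ref{Motivic}) is the main theorem of Syed \cite[Theorems 1.3 and 3.18]{Sy1}.

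\begin{Thm}\label{Main}
Suppose that $f$ is a quasi-invariant of weight $d$ for a $\Gm$-action on $X$ and that $\gcd(d,s)=1$.
\begin{itemize}
\item[(i)] On integral Chow groups, both $\varphi_{s\ast}\varphi_s^{\ast}$ and $\varphi_s^{\ast}\varphi_{s\ast}$ are multiplication by $s$.
\item[(ii)] Under the General Assumptions \ref{Assumptions}, the map
\[
\varphi_s^{\ast}: H^{2i,i}(X,R) \longrightarrow H^{2i,i}(Y_s,R)
\]
is an isomorphism for all $i \in \Z$ and all commutative rings $R$ with $s \in R^{\times}$.
\end{itemize}
\end{Thm}

The only earlier proof of (ii) known to us is the one in \cite{Sy1}. It removes the branch locus and uses finite correspondences and {\'e}tale descent to identify the motivic cohomology of $X \setminus F_0$ with the Galois invariants in that of $Y_s \setminus F$. It then shows that the Galois action is trivial by studying $\Gm \times (Y_s \setminus F)$. Finally, it restores the branch locus by comparing two Gysin sequences along the ramified map $\varphi_s$.

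We replace these steps by one observation. The group $\Gm$ acts on $Y_s$ in such a way that each fibre of $\varphi_s$ lies in an orbit. A stable subvariety of $Y_s$ is therefore, up to a multiplicity dividing $s$, the pullback of its image. Any subvariety $W$ is rationally equivalent to a sum of stable ones, namely to the limit of $\lambda \cdot W$ as $\lambda \rightarrow 0$. This gives (i) using only the first chapter of \cite{Fu}, with no smoothness hypothesis and no separate treatment of the branch locus. Motivic cohomology enters only through the identification $H^{2i,i}(-,R) \cong CH^i(-) \otimes_{\Z} R$.

Two applications of (i) give the following result (cf. Theorem \ref{Bicyclic}).

\begin{Thm}\label{Bicyclic-Intro}
Suppose that $f$ is a quasi-invariant of weight $d$ for a $\Gm$-action on $X$ and that $d,s,t$ are pairwise coprime. Then $\pi^{\ast}: CH^i(X) \rightarrow CH^i(Y_{s,t})$ is an isomorphism for all $i$. In particular, if $CH^i(X)=0$ for $i \geq 1$, then $CH^i(Y_{s,t})=0$ for $i \geq 1$.
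\end{Thm}

The last assertion is Syed's second main result \cite[Theorem 1.4]{Sy1}. He assumes in addition that the General Assumptions \ref{Assumptions} hold, that $\mathcal{O}_X(X)$ is factorial, that $f$ is prime and that $F_0$ has the Chow groups of a point. Without these hypotheses, the theorem also applies directly to the Koras--Russell threefolds which are treated separately in \cite{Sy2}. We do not discuss the further results of \cite{Sy1} on other bidegrees and on vector bundles.

The ingredients of our argument have the following sources. The action on $Y_s$, and the fact that it contains the deck transformations, are taken from \cite[Section 5]{Z}; they are also used in \cite[Lemma 3.14]{Sy1}. Injectivity is obtained in \cite{Sy1} from the same degree formula as here, and the idea of viewing $Y_{s,t}$ as a cyclic covering in two ways comes from that paper as well. That Chow groups are generated by stable subvarieties is due, for all connected solvable linear groups, to Hirschowitz \cite{Hi} and Fulton--MacPherson--Sottile--Sturmfels \cite[Theorem 1]{FMSS}. We need only the case of $\Gm$ and include its standard proof. Our contribution is to apply this fact to cyclic coverings.

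Section \ref{Background} lists the facts that we quote. Section \ref{Proofs} contains the proofs, and Section \ref{Examples} gives examples.

\section{Background}\label{Background}

All schemes are separated and of finite type over the algebraically closed field $k$, and products are taken over $k$. A variety is an integral scheme, and subvarieties are closed.

\subsection{Chow groups}

We write $CH_j(Y)$ for the group of $j$-cycles on a scheme $Y$ modulo rational equivalence. If $Y$ has pure dimension $n$, we put $CH^i(Y) = CH_{n-i}(Y)$. We use three standard facts, the third only for bicyclic coverings.

\begin{itemize}
\item[(C1)] If $Z \subset \A^1 \times Y$ is a subvariety of dimension $j+1$ which dominates $\A^1$, then its scheme-theoretic fibres $Z_0, Z_1 \subset Y$ satisfy $[Z_0] = [Z_1]$ in $CH_j(Y)$. An empty fibre has class $0$. This is the description of rational equivalence in \cite[Section 1.6]{Fu}, applied to the closure of $Z$ in $\mathbb{P}^1 \times Y$.

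\item[(C2)] Let $\varphi: Y \rightarrow X$ be finite and flat of degree $s$. For subvarieties $V \subset X$ and $W \subset Y$, one sets
\[
\varphi^{\ast}[V] = [\varphi^{-1}(V)], \qquad \varphi_{\ast}[W] = \deg(W/\varphi(W)) \, [\varphi(W)],
\]
where $\varphi^{-1}(V)$ is the scheme-theoretic preimage. Both maps respect rational equivalence, and $\varphi_{\ast}\varphi^{\ast}[V] = s[V]$ as cycles (cf. \cite[Theorems 1.4 and 1.7, Example 1.7.4]{Fu}).

\item[(C3)] For a variety $X$, flat pullback $CH^i(X) \rightarrow CH^i(X \times \A^1)$ is an isomorphism (cf. \cite[Theorem 3.3(a)]{Fu}).
\end{itemize}

\subsection{Motivic cohomology}

Let $V$ be a smooth variety. One has $H^{2i,i}(V,\Z) \cong CH^i(V)$ naturally in $V$, and $H^{2i+1,i}(V,\Z)=0$ (cf. \cite[19.1--19.3]{MVW}). By the universal coefficient sequence, there are natural isomorphisms
\begin{equation}\label{Comparison}
H^{2i,i}(V,R) \cong CH^i(V) \otimes_{\Z} R
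\end{equation}
for all commutative rings $R$ and all $i \in \Z$, both sides being zero for $i<0$. Under \eqref{Comparison}, pullback along a flat morphism is the flat pullback of cycles.

\section{Cyclic coverings and their motivic cohomology}\label{Proofs}

Let $\Gm$ act on a scheme $Y$. A closed subset $S \subset Y$ is called stable if $\lambda \cdot S = S$ for all $\lambda \in k^{\times}$. Every irreducible component $C$ of a stable subset $S$ is stable: the image of $\Gm \times C$ is an irreducible subset of $S$ containing $C$, so it equals $C$.

\begin{Lem}[{cf. \cite{Hi}, \cite{FMSS}}]\label{Stable}
If $\Gm$ acts on a scheme $Y$, then $CH_j(Y)$ is generated by the classes of stable subvarieties.
\end{Lem}

\begin{proof}
Let $W \subset Y$ be a subvariety of dimension $j$. The automorphism $(\lambda,y) \mapsto (\lambda, \lambda \cdot y)$ of $\Gm \times Y$ carries $\Gm \times W$ onto a subvariety
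\[
Z^{\circ} = \{(\lambda, \lambda \cdot w) \mid \lambda \in \Gm,\ w \in W\} \subset \Gm \times Y.
\]
Its closure $Z$ in $\A^1 \times Y$ has fibre $Z_1 = W$, so $[W] = [Z_0]$ by (C1). The action $\mu \cdot (\lambda, y) = (\mu\lambda, \mu \cdot y)$ on $\A^1 \times Y$ preserves $Z^{\circ}$, hence $Z$, and it preserves $\{0\} \times Y$. Thus the support of $Z_0$ is stable in $Y$, and so are its irreducible components.
\end{proof}

We now use the notation of Definition \ref{Coverings}. The coordinate ring of $Y_s$ is free over that of $X$, with basis $1,u,\dots,u^{s-1}$. Hence $\varphi_s$ is finite and flat of degree $s$, and $Y_s$ has pure dimension $\dim X$.

\begin{Thm}\label{Transfer}
Suppose that $f$ is a quasi-invariant of weight $d$ for a $\Gm$-action on $X$ and that $\gcd(d,s)=1$. Then $\varphi_{s\ast}\varphi_s^{\ast} = s$ on $CH^i(X)$ and $\varphi_s^{\ast}\varphi_{s\ast} = s$ on $CH^i(Y_s)$ for all $i$. In particular, the kernel and the cokernel of $\varphi_s^{\ast}$ are killed by $s$.
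\end{Thm}

\begin{proof}
Write $\varphi = \varphi_s$. The first identity is part of (C2). For the second, let $\Gm$ act on $X \times \A^1$ by
\begin{equation}\label{Action}
\lambda \cdot (x,u) = (\lambda^s \cdot x, \lambda^d u).
\end{equation}
The function $u^s - f$ has weight $ds$, so the action restricts to $Y_s$. An $s$th root of unity $\zeta$ sends $(x,u)$ to $(x, \zeta^d u)$, and $\zeta^d$ runs through all $s$th roots of unity because $\gcd(d,s)=1$. Hence any two $k$-points in the same fibre of $\varphi$ lie in the same orbit.

Let $W \subset Y_s$ be a stable subvariety, and put $V = \varphi(W)$ and $m = \deg(W/V)$. By the previous paragraph, $\varphi^{-1}(V) = W$ as sets, so $\varphi^{\ast}[V] = e[W]$ for some integer $e$. Applying $\varphi_{\ast}$ to this equality of cycles gives $s = em$ by (C2). Therefore
\[
\varphi^{\ast}\varphi_{\ast}[W] = m \, \varphi^{\ast}[V] = me[W] = s[W].
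\]
By Lemma \ref{Stable}, such classes $[W]$ generate the Chow groups of $Y_s$.
\end{proof}

\begin{Kor}\label{Motivic}
In the situation of Theorem \ref{Transfer}, let $R$ be a commutative ring with $s \in R^{\times}$. Then $\varphi_s^{\ast}$ induces isomorphisms $CH^i(X) \otimes_{\Z} R \cong CH^i(Y_s) \otimes_{\Z} R$. Under the General Assumptions \ref{Assumptions}, it induces isomorphisms $H^{2i,i}(X,R) \cong H^{2i,i}(Y_s,R)$ for all $i \in \Z$.
\end{Kor}

\begin{proof}
The inverse of $\varphi_s^{\ast} \otimes 1$ is $\varphi_{s\ast} \otimes s^{-1}$. The second statement follows from the first by \eqref{Comparison}.
\end{proof}

This completes the proof of Theorem \ref{Main}. Keeping track of the multiplicity $e$ gives an integral supplement, which we use only in Section \ref{Second}.

\begin{Prop}\label{Integral}
In the situation of Theorem \ref{Transfer} and under the General Assumptions \ref{Assumptions}, one has
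\[
CH_j(Y_s) = \varphi_s^{\ast} CH_j(X) + \iota_{\ast} CH_j(F),
\]
where $\iota: F \rightarrow Y_s$ is the inclusion. If moreover $F_0$ is a variety with $CH^i(F_0)=0$ for $i \geq 1$, then $\varphi_s^{\ast}$ is surjective.
\end{Prop}

\begin{proof}
Let $W$, $V$ and $e$ be as in the proof of Theorem \ref{Transfer}. If $W \not\subset F$, then $\varphi_s$ is {\'e}tale at the generic point of $W$. So $\varphi_s^{-1}(V)$ is reduced at this point, which means that $e=1$ and $[W] = \varphi_s^{\ast}[V]$. The formula now follows from Lemma \ref{Stable}. Under the additional hypothesis, the total Chow group of $F \cong F_0$ is generated by $[F]$, and $\iota_{\ast}[F] = [\operatorname{div}(u)] = 0$.
\end{proof}

We turn to bicyclic coverings and prove Theorem \ref{Bicyclic-Intro}.

\begin{Thm}\label{Bicyclic}
Suppose that $f$ is a quasi-invariant of weight $d$ for a $\Gm$-action on $X$ and that $d,s,t$ are pairwise coprime. Then $\pi: Y_{s,t} \rightarrow X$ is flat, and $\pi^{\ast}: CH^i(X) \rightarrow CH^i(Y_{s,t})$ is an isomorphism for all $i$.
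\end{Thm}

\begin{proof}
Factor $\pi$ as $Y_{s,t} \rightarrow X \times \A^1 \rightarrow X$, where the first map forgets $v$. This map is the cyclic covering of order $t$ defined by $-f-u^s$; in particular, $\pi$ is flat. For the action \eqref{Action}, the function $-f-u^s$ has weight $ds$, which is prime to $t$. By Theorem \ref{Transfer} and (C3), the kernel and the cokernel of $\pi^{\ast}$ are killed by $t$. Exchanging $(u,s)$ and $(v,t)$ shows that they are also killed by $s$. As $\gcd(s,t)=1$, they vanish.
\end{proof}

\begin{Rem}
For smooth coverings in characteristic $0$, the same deduction could be made from \cite[Theorem 3.19]{Sy1} with $R = \Z[1/s]$ and $R = \Z[1/t]$. The proofs in \cite{Sy1} and \cite{Sy2} instead take $R = \Z/n\Z$ to show that the Chow groups are divisible, and then bound their exponent by means of localization sequences. It is this second step which uses the Chow groups of $F_0$.
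\end{Rem}

\section{Examples}\label{Examples}

In this section $k$ has characteristic $0$.

\subsection{Cyclic coverings of Koras--Russell threefolds of the first kind and their higher-dimensional analogues}

Let $r \geq 3$ and $n \geq 2$, and let $\alpha_1, \dots, \alpha_r$ be pairwise coprime positive integers. The hypersurface
\[
Y = \{x + x^n y^{\alpha_1} + z_2^{\alpha_2} + \dots + z_r^{\alpha_r} = 0\} \subset \A^{r+1}
\]
is the bicyclic covering of $\A^{r-1}$ of orders $\alpha_{r-1}, \alpha_r$ defined by
\[
f = x + x^n y^{\alpha_1} + \sum_{l=2}^{r-2} z_l^{\alpha_l}.
\]
Put $d = \alpha_1 \cdots \alpha_{r-2}$, and give $x$, $y$ and $z_l$ the weights $d$, $(1-n)d/\alpha_1$ and $d/\alpha_l$. Then $f$ has weight $d$, so Theorem \ref{Bicyclic} shows that $CH^i(Y)=0$ for $i \geq 1$.

For $r=3$, where $f = x(1 + x^{n-1}y^{\alpha_1})$ is not prime, this recovers the vanishing statement of \cite[Theorem 2]{Sy2}. For $r=4$, it gives the integral form of the vanishing statement in \cite[Section 4.3]{Sy1}.

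\subsection{Cyclic coverings of Koras--Russell threefolds of the second kind}\label{Second}

Let $k = \mathbb{C}$. As in \cite[Section 4.2]{Sy1}, take integers $b,l,\alpha_1,\alpha_2,\alpha_3 \geq 2$ such that the $\alpha_j$ are pairwise coprime and $\gcd(b,\alpha_2) = \gcd(bl-1,\alpha_1) = 1$. The threefold
\[
X = \{x + (x^b + z^{\alpha_2})^l y + w^{\alpha_3} = 0\} \subset \A^4
\]
satisfies $CH^i(X)=0$ for $i \geq 1$ by \cite[Proposition 3.5]{HKO}. It carries a $\Gm$-action for which $x,y,z,w$ have the weights $\alpha_2\alpha_3$, $(1-bl)\alpha_2\alpha_3$, $b\alpha_3$, $\alpha_2$. The function $f=y$ has weight prime to $\alpha_1$, and $F_0 \cong \A^2$. By Proposition \ref{Integral}, the covering
\[
Y_{\alpha_1} = \{x + (x^b + z^{\alpha_2})^l u^{\alpha_1} + w^{\alpha_3} = 0\}
\]
satisfies $CH^i(Y_{\alpha_1})=0$ for $i \geq 1$, without inverting $\alpha_1$. This also follows from the work of Liu and Roy \cite{LR}, who treat all Koras--Russell threefolds by a different method, based on their rationality.

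\subsection{Cyclic coverings of a quadric surface}

In general one has to invert $s$ in Theorem \ref{Main}(ii). Let $X = \{xy = z(z-1)\} \subset \A^3$, give $x,y,z$ the weights $1,-1,0$, and take $f=x$. Then $Y_s = \{u^s y = z(z-1)\}$ is a Danielewski surface, and $F$ is the disjoint union of two lines $L_0$ and $L_1$. The complement $Y_s \setminus F \cong \Gm \times \A^1$ has trivial class group, and its units are generated by $k^{\times}$ and $u$. Hence
\[
CH^1(Y_s) = (\Z L_0 \oplus \Z L_1)/\Z(L_0 + L_1) \cong \Z.
\]
The same description holds for $X = Y_1$. Since $x = u^s$, the map $\varphi_s^{\ast}: \Z \rightarrow \Z$ is multiplication by $s$. It becomes an isomorphism after tensoring with $R$ exactly when $s \in R^{\times}$.

\begin{thebibliography}{FMSS}

\bibitem[A\O]{AO} A. Asok, P. A. {\O}stv{\ae}r, $\A^1$-homotopy theory and contractible varieties: a survey, in: Homotopy Theory and Arithmetic Geometry -- Motivic and Diophantine Aspects, Lecture Notes in Math. 2292, Springer, 2021.

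\bibitem[Fu]{Fu} W. Fulton, Intersection theory, second edition, Springer, 1998.

\bibitem[FMSS]{FMSS} W. Fulton, R. MacPherson, F. Sottile, B. Sturmfels, Intersection theory on spherical varieties, J. Algebraic Geom. 4 (1995), 181--193.

\bibitem[Hi]{Hi} A. Hirschowitz, Le groupe de Chow {\'e}quivariant, C. R. Acad. Sci. Paris S{\'e}r. I Math. 298 (1984), 87--89.

\bibitem[HK\O]{HKO} M. Hoyois, A. Krishna, P. A. {\O}stv{\ae}r, $\A^1$-contractibility of Koras--Russell threefolds, Algebr. Geom. 3 (2016), 407--423.

\bibitem[LR]{LR} H. Liu, B. Roy, Vector bundles on rational topologically contractible affine threefolds, preprint (2026), arXiv:2607.05444.

\bibitem[MVW]{MVW} C. Mazza, V. Voevodsky, C. Weibel, Lecture notes on motivic cohomology, Clay Math. Monogr. 2, Amer. Math. Soc., 2006.

\bibitem[Sy1]{Sy1} T. Syed, Motivic cohomology of cyclic coverings, Adv. Math. 487 (2026), 110767; arXiv:2307.01487.

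\bibitem[Sy2]{Sy2} T. Syed, Vector bundles over certain Koras--Russell threefolds of the third kind, preprint (2026), arXiv:2603.10181.

\bibitem[Z]{Z} M. Zaidenberg, Exotic algebraic structures on affine spaces, Algebra i Analiz 11 (1999), 3--73; arXiv:math/9801075.

\end{thebibliography}

\end{document}
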